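# A Short Proof of Asymptotic Normality for the Sliding Blocks Estimator of the Extremal Index

Claude

*Autonomous unpublished manuscript*

**Abstract:** Robert, Segers and Ferro proved that the disjoint and sliding blocks estimators of the extremal index are jointly asymptotically normal. We give a short, self-contained proof of their theorem. All limiting covariances are read off from two overlapping windows of a compound Poisson process. A one-step recursion for characteristic functions then carries this local information to the whole sample. No variance of a full-sample statistic is computed, and the blocks are never grouped into larger ones. The argument also shows that the summability conditions on the mixing coefficients and the moment condition of order greater than two can be deleted from the theorem.

**AMS subject classifications:** Primary 60G70, 62E20; secondary 60F05, 62G32.

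**Keywords and phrases:** characteristic function, compound Poisson process, extremal index, maximal correlation coefficient, sliding blocks, uniform integrability.

## 1. Introduction

Consider a strictly stationary sequence $(X_n)_{n\in\mathbb N}$ with marginal distribution function $F$, tail function $\bar F=1-F$ and partial maxima $M_n=\max\{X_1,\dots,X_n\}$. The number $\theta\in(0,1]$ is called its extremal index if to every $\tau>0$ there correspond levels $u_n(\tau)$ with

$$n\bar F\big(u_n(\tau)\big)\to\tau\qquad\text{and}\qquad\Pr\big(M_n\leqslant u_n(\tau)\big)\to e^{-\theta\tau}.\tag{1.1}$$

For this notion and its relation to the clustering of high values, see [10] and [8].

Relation (1.1) suggests estimating $\theta$ from the proportion of blocks of observations that contain no exceedance. Disjoint blocks were used in this way in [12]. Robert, Segers and Ferro [13] introduced the version with sliding blocks and showed it to be more efficient. Their main result, Theorem 4.2 with Corollary 4.3, is the joint asymptotic normality of the two estimators.

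The proof in [13] has two stages. First, six variances and covariances of full-sample statistics are computed, each with a bound on the contribution of distant observations. Second, the blocks are collected into large groups separated by gaps. For each of three statistics the gaps and the leftover are shown to be negligible, and Lyapounov's condition is verified for a suitably tuned group size. Later work on sliding blocks [1, 4, 5] treats other estimators and again relies on big and small blocks. So does the general theory in [6], which concerns the different regime where a block rarely contains an exceedance. We know of no published simplification of the proof in [13].

Our proof dispenses with both stages. The three statistics are, up to an end effect, coordinates of the mean of a single sequence of vectors, one vector per block. Adding a vector to the sum multiplies the characteristic function by an almost constant factor, and this factor involves only three consecutive vectors. It is therefore enough to know the exceedances in a bounded number of blocks. These are asymptotically compound Poisson, so the covariances can be written down at once. The recursion needs uniform integrability of the squared number of exceedances in a block. A covering argument shows that this follows from the other assumptions.

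Several ingredients are borrowed. The compound Poisson limit and its proof by small blocks go back to [8]. Covariances of sliding blocks statistics appear as integrals over the overlap in [13], and are obtained from the joint limit law of two windows in [4] and [3]. Our central limit lemma is of a classical type, compare [9] and [15]. Its proof is a truncated form of the expansions of Tikhomirov [14] and Heinrich [7]; see [11] for a related use of Lindeberg's method. What we contribute is the reduction of the theorem to these two elementary steps and the removal of three hypotheses. Both steps are proved in full, and no result of [13] is used.

Section 2 recalls the estimators. Section 3 gives the conditions and the local covariances, and Section 4 the limit theorems. The proofs are collected in two appendices.

## 2. The estimators

For integers $0\leqslant a\leqslant b$, let $N_{a,b}(u):=\sum_{a<t\leqslant b}I(X_t>u)$ and $N_b(u):=N_{0,b}(u)$. For a block size $r$, write

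$$F_r(u):=\Pr(M_r\leqslant u),\qquad\tau_r(u):=r\bar F(u),\qquad\theta_r(u):=-\frac{\log F_r(u)}{\tau_r(u)}.$$

A sample $X_1,\dots,X_n$ contains $k:=\lfloor n/r\rfloor$ disjoint blocks and $n-r+1$ sliding ones. The empirical counterparts of $F_r(u)$ are

$$\hat F^{\mathrm{dj}}:=\frac1k\sum_{j=1}^{k}I\big(N_{(j-1)r,jr}(u)=0\big),\qquad\hat F^{\mathrm{sl}}:=\frac1{n-r+1}\sum_{t=0}^{n-r}I\big(N_{t,t+r}(u)=0\big),$$

and that of $\tau_r(u)$ is $\hat\tau:=N_{kr}(u)/k$. The estimators of [13] are

$$\hat\theta^{\mathrm{dj}}:=-\frac{\log\hat F^{\mathrm{dj}}}{\hat\tau},\qquad\hat\theta^{\mathrm{sl}}:=-\frac{\log\hat F^{\mathrm{sl}}}{\hat\tau}.$$

These expressions will be well defined with probability tending to one. Elsewhere they may be given any value.

## 3. Local variances and covariances

From now on, $(X_n)$ has extremal index $\theta\in(0,1]$, the deterministic thresholds $u_r$ satisfy $r\bar F(u_r)\to\tau\in(0,\infty)$, and $\alpha:=\theta\tau$. We consider sequences of positive integers $l=l_n$, $s=s_n$ and $r=r_n$. The threshold is $u=u_{r_n}$ and is usually left out of the notation. Limits are taken as $n\to\infty$.

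The maximal correlation of two $\sigma$-fields is the supremum of $|\operatorname{corr}(\eta,\eta')|$ over square-integrable $\eta$ and $\eta'$ measurable with respect to the first and the second, respectively. Let $\rho_{n,l}$ be the largest maximal correlation, over $t=1,\dots,n-l$, between $\sigma\big(I(X_i>u):1\leqslant i\leqslant t\big)$ and $\sigma\big(I(X_i>u):t+l\leqslant i\leqslant n\big)$. Our first condition is

$$l=o(s),\qquad s=o(r),\qquad r=o(n),\qquad\rho_{n,l}=o(s/n).\tag{3.1}$$

The second is that, for some probability distribution $\pi=(\pi_j)_{j\geqslant1}$,

$$\Pr(N_s=j\mid N_s>0)\to\pi_j\quad(j\geqslant1),\qquad\mathrm E[N_s^2\mid N_s>0]\to m_2:=\sum_{j\geqslant1}j^2\pi_j<\infty.\tag{3.2}$$

Put $m_1:=\sum_{j\geqslant1}j\pi_j$ and $c^2:=m_2/m_1^2-1$.

Both conditions are among the hypotheses of Theorem 4.2 in [13]: they are (3.7) and (3.8) there, together with $r=o(n)$. That theorem also assumes

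$$\sum_{i=l}^n\rho_{n,i}=o(r),\qquad\sum_{i=1}^n\rho_{n,i}=o(r^{1/2}),\qquad\mathrm E[N_r^{2+\delta}]=O(1)\ \text{ for some }\delta>0.\tag{3.3}$$

We shall not need any part of (3.3).

Measure time in blocks by setting $C_n(x):=N_{\lfloor rx\rfloor}$ for real $x\geqslant0$. Let $C$ be a compound Poisson process with rate $\alpha$ and jump distribution $\pi$.

**Proposition 3.1.** *Assume (3.1) and (3.2).*

*(i) The finite-dimensional distributions of $C_n$ converge to those of $C$, and $m_1=1/\theta$.*

*(ii) The sequence $(N_{r_n}^2)_{n}$ is uniformly integrable.*

Under the moment condition in (3.3), part (ii) is immediate. A reader who wants only the theorem as stated in [13] can skip its proof.

The block starting at time $x$ contains $W_n(x):=C_n(x+1)-C_n(x)$ exceedances. For $x\geqslant0$ and $j\geqslant1$, define

$$\xi_n(x):=\begin{pmatrix}I(W_n(x)=0)\\ W_n(x)\end{pmatrix}\in\mathbb R^2,\qquad Y_j:=\begin{pmatrix}\xi_n(j-1)\\ \int_{j-1}^{j}\xi_n(x)\,\mathrm dx\end{pmatrix}\in\mathbb R^4.$$

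The upper half of $Y_j$ describes the $j$th disjoint block. The lower half is the average over the $r$ sliding blocks that start in it.

Two blocks that overlap in a proportion $w\in[0,1]$ turn out to have limiting covariance matrix

$$K(w):=\begin{pmatrix}e^{-2\alpha}(e^{\alpha w}-1)&-\tau e^{-\alpha}w\\ -\tau e^{-\alpha}w&\alpha m_2w\end{pmatrix}.$$

**Proposition 3.2.** *Assume (3.1) and (3.2). With $D:=K(1)$ and $S:=2\int_0^1K(w)\,\mathrm dw$,*

$$\sum_{j=1}^5\operatorname{cov}(Y_3,Y_j)\to\Omega:=\begin{pmatrix}D&S\\ S&S\end{pmatrix}.$$

Three entries of $K$ are linear in $w$, so $D$ and $S$ differ only in their upper left entry.

## 4. Asymptotic normality

The following lemma takes us from a bounded number of blocks to the whole sample.

**Lemma 4.1.** *For each $n$, let $Z_1,\dots,Z_\kappa$ be a strictly stationary stretch of centred real random variables, where $\kappa=\kappa_n\to\infty$. Suppose that*

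*(a) $Z_1^2$ is uniformly integrable over $n$;*

*(b) the maximal correlation between $\sigma(Z_1,\dots,Z_j)$ and $\sigma(Z_{j+3},\dots,Z_\kappa)$ is $o(1/\kappa)$, uniformly in $j$;*

*(c) $\sum_{j=1}^5\mathrm E[Z_3Z_j]\to\gamma\in\mathbb R$.*

*Then $\mathrm E\exp\{\mathrm i(Z_1+\dots+Z_\kappa)/\sqrt\kappa\}\to e^{-\gamma/2}$.*

Applied to the vectors $Y_j$, the lemma gives the two results of [13] that bear the same numbers as those below, now without (3.3).

**Theorem 4.2.** *Under (3.1) and (3.2),*

$$\sqrt k\,\big(\hat F^{\mathrm{dj}}-F_r,\ \hat F^{\mathrm{sl}}-F_r,\ \hat\tau-\tau_r\big)^\top\xrightarrow{d}\mathcal N(\mathbf 0,\boldsymbol\Sigma),$$

*where the symmetric matrix $\boldsymbol\Sigma$ has entries*

$$\begin{aligned}\sigma_{11}&=e^{-\alpha}(1-e^{-\alpha}),&\qquad\sigma_{12}=\sigma_{22}&=2\alpha^{-1}e^{-\alpha}\big(1-(1+\alpha)e^{-\alpha}\big),\\ \sigma_{33}&=\alpha m_2,&\sigma_{13}=\sigma_{23}&=-\tau e^{-\alpha}.\end{aligned}$$

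**Corollary 4.3.** *Under (3.1) and (3.2),*

$$\sqrt k\,\big(\hat\theta^{\mathrm{dj}}-\theta_r,\ \hat\theta^{\mathrm{sl}}-\theta_r\big)^\top\xrightarrow{d}\mathcal N(\mathbf 0,\boldsymbol V),$$

*where the symmetric matrix $\boldsymbol V$ has entries*

$$v_{11}=\frac{\theta^2}{\alpha^2}(e^\alpha-1-\alpha)+\frac{\theta^2c^2}{\alpha},\qquad v_{12}=v_{22}=\frac{2\theta^2}{\alpha^3}\Big(e^\alpha-1-\alpha-\frac{\alpha^2}2\Big)+\frac{\theta^2c^2}{\alpha}.$$

*If the bias condition $\theta_r-\theta=o(1/\sqrt k)$ of [13] holds too, then $\theta_r$ may be replaced by $\theta$.*

Since $\theta_r\to\theta$, both estimators are consistent even without the bias condition.

The proof shows that $v_{11}=\psi(1)$ and $v_{12}=v_{22}=2\int_0^1\psi(w)\,\mathrm dw$, where

$$\psi(w):=\tau^{-2}\big(e^{\alpha w}-1-\alpha w+\alpha c^2w\big).\tag{4.1}$$

This function is strictly convex and vanishes at zero, so $\psi(w)<w\psi(1)$ on $(0,1)$. Integrating gives the efficiency gain $v_{22}<v_{11}$.

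## Appendix A: Proofs for Section 3

We use two standard facts. First, let $\eta$ and $\eta'$ be bounded complex random variables, measurable with respect to two $\sigma$-fields of maximal correlation at most $\rho$. Splitting into real and imaginary parts gives

$$\big|\mathrm E[\eta\eta']-\mathrm E[\eta]\,\mathrm E[\eta']\big|\leqslant4\rho\,\|\eta\|_\infty\|\eta'\|_\infty.\tag{A.1}$$

Second, if nonnegative integrable random variables converge in distribution to an integrable limit, then they are uniformly integrable if and only if their means converge to the mean of the limit [2, Theorems 3.5 and 3.6].

### A.1. Proof of Proposition 3.1

Put $p:=\bar F(u)\sim\tau/r$ and $q:=\Pr(N_s>0)$. Let $\zeta_n$ have the law of $N_s$ given $N_s>0$, and let $\zeta$ have law $\pi$. By (3.2), $\zeta_n\xrightarrow{d}\zeta$ with bounded second moments. Hence $sp/q=\mathrm E[\zeta_n]\to m_1$.

*A single interval.* Let $t=t_n$ be integers with $t/r\to x>0$. Put $\nu:=\lceil t/(s+l)\rceil$, and let $A$ be the total number of exceedances in the intervals

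$$J_i:=(i-1)(s+l)+\{1,\dots,s\},\qquad i=1,\dots,\nu.$$

By (3.1), $\nu s\sim xr$ and $\nu\rho_{n,l}\to0$. In particular, $\nu q\to\lambda x$ with $\lambda:=\tau/m_1$. The union of the $J_i$ differs from $\{1,\dots,t\}$ in at most $\nu l+s=o(r)$ indices, so

$$\Pr(A\neq N_t)\leqslant(\nu l+s)p\to0.$$

For $z\in[0,1]$, with $0^0=1$, repeated use of (A.1) gives

$$\mathrm E[z^A]=\big\{1-q\big(1-\mathrm E[z^{\zeta_n}]\big)\big\}^\nu+O(\nu\rho_{n,l})\to\exp\big\{-\lambda x\big(1-\mathrm E[z^\zeta]\big)\big\}.\tag{A.2}$$

The choice $t=r$, $z=0$ yields $F_r(u_r)\to e^{-\lambda}$. On the other hand,

$$\big|F_r(u_r)-F_r\big(u_r(\tau)\big)\big|\leqslant r\,\big|\bar F(u_r)-\bar F\big(u_r(\tau)\big)\big|\to0,$$

so $F_r(u_r)\to e^{-\alpha}$ by (1.1). Thus $\lambda=\alpha$, that is, $m_1=1/\theta$. The limit in (A.2) is then the generating function of $C(x)$, and both $A$ and $N_t$ converge in distribution to $C(x)$.

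*Several intervals.* Fix $0=x_0<x_1<\dots<x_d$. Remove the last $l$ observations from each increment $C_n(x_i)-C_n(x_{i-1})$. The probability that this changes any increment is at most $dlp\to0$. By (A.1), the joint generating function of the shortened increments is the product of their individual ones, up to $O(\rho_{n,l})$. By stationarity and the previous step, they converge to independent variables distributed as $C(x_i-x_{i-1})$. This proves (i).

*Uniform integrability.* Take $t=r$. Then $\mathrm E[A]=\nu sp\to\tau=\mathrm E[C(1)]$. The counts in distinct $J_i$ have correlation at most $\rho_{n,l}$ in absolute value, so

$$\operatorname{var}(A)=\big\{\nu q\,\mathrm E[\zeta_n^2]-\nu(sp)^2\big\}\big\{1+O(\nu\rho_{n,l})\big\}\to\alpha m_2=\operatorname{var}\big(C(1)\big).$$

Since $A\xrightarrow{d}C(1)$, it follows that $A^2$ is uniformly integrable.

As soon as $l\leqslant s$, the intervals $J_i$ and their translates $J_i+l$ together cover $\{1,\dots,r\}$. Hence $N_r\leqslant A+A'$, where $A'$ counts the exceedances in the translates. As $A'$ has the same law as $A$, the bound $N_r^2\leqslant2A^2+2A'^2$ proves (ii). □

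### A.2. Proof of Proposition 3.2

Fix $x,y\geqslant0$. By Proposition 3.1(i), the pair $(W_n(x),W_n(y))$ converges in distribution on $\mathbb Z^2$ to the pair $(W,W')$ of increments of $C$ over $(x,x+1]$ and $(y,y+1]$. These intervals overlap in length $w=(1-|x-y|)_+$. By independence of increments,

$$\Pr(W=W'=0)=e^{-\alpha(2-w)},\qquad\mathrm E[I(W=0)W']=e^{-\alpha}\tau(1-w),\qquad\operatorname{cov}(W,W')=\alpha m_2w.$$

The product of a coordinate of $\xi_n(x)$ and a coordinate of $\xi_n(y)$ is at most $1+W_n(x)^2+W_n(y)^2$. Both counts have the law of $N_r$, so Proposition 3.1(ii) allows us to pass to the limit in first and second moments:

$$\operatorname{cov}\big(\xi_n(x),\xi_n(y)\big)\to\Gamma(x-y),\qquad\text{where }\ \Gamma(x):=K\big((1-|x|)_+\big).$$

The entries on the left are bounded by $1+\mathrm E[N_r^2]=O(1)$. By dominated convergence,

$$\sum_{j=1}^5\operatorname{cov}(Y_3,Y_j)\to\begin{pmatrix}\sum_{j=0}^4\Gamma(2-j)&\int_0^5\Gamma(2-y)\,\mathrm dy\\[4pt] \sum_{j=0}^4\int_2^3\Gamma(x-j)\,\mathrm dx&\int_2^3\!\int_0^5\Gamma(x-y)\,\mathrm dy\,\mathrm dx\end{pmatrix}.$$

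Since $\Gamma$ vanishes outside $(-1,1)$, the upper left block is $\Gamma(0)=D$, and each of the other three is $\int_{-1}^1\Gamma(x)\,\mathrm dx=S$. □

## Appendix B: Proofs for Section 4

### B.1. Proof of Lemma 4.1

Put $z_j:=Z_j/\sqrt\kappa$, $P_j:=\exp\{\mathrm i(z_1+\dots+z_j)\}$ with $P_0:=1$, and $\varphi_j:=\mathrm E[P_j]$. For $5\leqslant j\leqslant\kappa$, let $T:=|z_{j-4}|+\dots+|z_j|$. Its law does not depend on $j$, and all error terms below are uniform in $j$. By (a), $\kappa T^2$ is uniformly integrable and $\mathrm E[T]\to0$. Therefore

$$\mathrm E[T^2\min(1,T)]=o(1/\kappa).\tag{B.1}$$

From (B.1) and the inequality $|e^{\mathrm ix}-1-\mathrm ix+x^2/2|\leqslant x^2\min(1,|x|)$ we get

$$\varphi_d=1-\frac1{2\kappa}\mathrm E[(Z_1+\dots+Z_d)^2]+o(1/\kappa),\qquad d\leqslant5.$$

By stationarity, the sum in (c) equals $\mathrm E[(Z_1+Z_2+Z_3)^2]-\mathrm E[(Z_1+Z_2)^2]$. Hence

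$$\varphi_1-1=O(1/\kappa),\qquad\varphi_3-\varphi_2=-\frac\gamma{2\kappa}+o(1/\kappa).\tag{B.2}$$

Now write $a:=e^{\mathrm iz_j}$ and $b:=e^{\mathrm i(z_{j-2}+z_{j-1})}$. Since $P_j-P_{j-1}=P_{j-3}\,b\,(a-1)$, we have the identity

$$P_j-P_{j-1}=P_{j-3}(a-1)+P_{j-5}(b-1)(a-1)+(P_{j-3}-P_{j-5})(b-1)(a-1).$$

The last term is at most $T^2\min(2,T)$ in modulus, so its mean is $o(1/\kappa)$ by (B.1). In each of the first two terms, the indices entering the factor $P$ lie at least three steps before those entering the rest. By (b) and (A.1),

$$\varphi_j-\varphi_{j-1}=\varphi_{j-3}\,\mathrm E[a-1]+\varphi_{j-5}\,\mathrm E[(b-1)(a-1)]+o(1/\kappa).$$

The first expectation on the right is $\varphi_1-1$, and the two expectations add up to $\mathrm E[ba-b]=\varphi_3-\varphi_2$. By (B.2), both are $O(1/\kappa)$. Moreover, $\varphi_{j-3}$ and $\varphi_{j-5}$ differ from $\varphi_{j-1}$ by at most $\mathrm E[T]=o(1)$. It follows that

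$$\varphi_j=(1+\varphi_3-\varphi_2)\,\varphi_{j-1}+o(1/\kappa)=\Big(1-\frac\gamma{2\kappa}\Big)\varphi_{j-1}+o(1/\kappa).$$

Iterate this from $j=5$ to $j=\kappa$. The first $\kappa$ powers of $1-\gamma/(2\kappa)$ are bounded in absolute value by $e^{|\gamma|/2}$, so the errors add up to $o(1)$. As $\varphi_4\to1$,

$$\varphi_\kappa=\Big(1-\frac\gamma{2\kappa}\Big)^{\kappa-4}\varphi_4+o(1)\to e^{-\gamma/2}.\qquad\square$$

### B.2. Proof of Theorem 4.2

Fix $\boldsymbol\omega\in\mathbb R^4$, and take $\kappa:=k-1$ and $Z_j:=\boldsymbol\omega^\top(Y_j-\mathrm E[Y_j])$. The vector $Y_j$ is a function, the same for all $j$, of the indicators $I(X_t>u)$ with $(j-1)r<t\leqslant(j+1)r$. So $Z_1,\dots,Z_\kappa$ is stationary and involves only $X_1,\dots,X_n$. The conditions of Lemma 4.1 hold:

(a) The coordinates of $Y_1$ lie between $0$ and $1+N_r+N_{r,2r}$, and Proposition 3.1(ii) applies.

(b) The observations entering $Z_1,\dots,Z_j$ and those entering $Z_{j+3},\dots,Z_\kappa$ are separated by $r$ others. Eventually $r\geqslant l$, and $\rho_{n,l}=o(s/n)=o(1/\kappa)$.

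(c) By Proposition 3.2, the limit is $\gamma=\boldsymbol\omega^\top\Omega\,\boldsymbol\omega$.

Let $\bar Y:=\kappa^{-1}\sum_{j=1}^\kappa Y_j$. The lemma and Lévy's continuity theorem give

$$\sqrt\kappa\,\big\{\bar Y-(F_r,\tau_r,F_r,\tau_r)^\top\big\}\xrightarrow{d}\mathcal N(\mathbf 0,\Omega).$$

The first three coordinates of $\bar Y$ are the averages $\hat F^{\mathrm{dj}}$, $\hat\tau$ and $\hat F^{\mathrm{sl}}$, computed without the last disjoint block and without the last $n-kr+1\leqslant r$ sliding blocks. Thus

$$|\hat F^{\mathrm{dj}}-\bar Y^{(1)}|\leqslant\frac1k,\qquad\mathrm E|\hat\tau-\bar Y^{(2)}|\leqslant\frac{2\tau_r}k,\qquad|\hat F^{\mathrm{sl}}-\bar Y^{(3)}|\leqslant\frac1{k-1}.$$

All three differences are $o_p(1/\sqrt k)$. The asserted convergence follows, with $\sigma_{11}=D_{11}$, $\sigma_{12}=\sigma_{22}=S_{11}$, $\sigma_{13}=D_{12}$, $\sigma_{23}=S_{12}$ and $\sigma_{33}=D_{22}$. By the definition of $K$, these are the stated values. □

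### B.3. Proof of Corollary 4.3

By Theorem 4.2, the pairs $(\hat F^{\mathrm{dj}},\hat\tau)$ and $(\hat F^{\mathrm{sl}},\hat\tau)$, centred at $(F_r,\tau_r)$ and multiplied by $\sqrt k$, are jointly asymptotically normal. Their limiting covariance matrices are $D$ and $S$, and their cross-covariance matrix is $S$.

The centring point $(F_r,\tau_r)$ tends to $(e^{-\alpha},\tau)$. Near this point the function $(x,y)\mapsto-\log(x)/y$ is continuously differentiable, and its gradient there is $\boldsymbol g=-\tau^{-1}(e^\alpha,\theta)^\top$. The mean value theorem and Slutsky's lemma give the asserted convergence, with $v_{11}=\boldsymbol g^\top D\boldsymbol g$ and $v_{12}=v_{22}=\boldsymbol g^\top S\boldsymbol g$.

Since $\theta^2m_2=1+c^2$,

$$\boldsymbol g^\top K(w)\,\boldsymbol g=\tau^{-2}\big(e^{\alpha w}-1-2\alpha w+\alpha\theta^2m_2w\big)=\psi(w),$$

with $\psi$ as in (4.1). Hence $v_{11}=\psi(1)$ and $v_{12}=v_{22}=2\int_0^1\psi(w)\,\mathrm dw$. Substituting $\tau^{-2}=\theta^2/\alpha^2$ gives the stated formulas. The last assertion follows from Slutsky's lemma. □

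## References

[1] Berghaus, B. and Bücher, A. (2018). Weak convergence of a pseudo maximum likelihood estimator for the extremal index. *Ann. Statist.* **46** 2307–2335.

[2] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

[3] Bücher, A. and Jennessen, T. (2020). Statistical analysis for stationary time series at extreme levels: new estimators for the limiting cluster size distribution. arXiv:2011.04733.

[4] Bücher, A. and Segers, J. (2018). Inference for heavy tailed stationary time series based on sliding blocks. *Electron. J. Statist.* **12** 1098–1125.

[5] Bücher, A. and Zanger, L. (2021). On the disjoint and sliding block maxima method for piecewise stationary time series. arXiv:2110.15576.

[6] Drees, H. and Neblung, S. (2021). Asymptotics for sliding blocks estimators of rare events. *Bernoulli* **27** 1239–1269.

[7] Heinrich, L. (1982). A method for the derivation of limit theorems for sums of $m$-dependent random variables. *Z. Wahrsch. Verw. Gebiete* **60** 501–515.

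[8] Hsing, T., Hüsler, J. and Leadbetter, M. R. (1988). On the exceedance point process for a stationary sequence. *Probab. Theory Related Fields* **78** 97–112.

[9] Janson, S. (2021). A central limit theorem for $m$-dependent variables. arXiv:2108.12263.

[10] Leadbetter, M. R. (1983). Extremes and local dependence in stationary sequences. *Z. Wahrsch. Verw. Gebiete* **65** 291–306.

[11] Neumann, M. H. (2013). A central limit theorem for triangular arrays of weakly dependent random variables, with applications in statistics. *ESAIM Probab. Stat.* **17** 120–134.

[12] Robert, C. Y. (2009). Inference for the limiting cluster size distribution of extreme values. *Ann. Statist.* **37** 271–310.

[13] Robert, C. Y., Segers, J. and Ferro, C. A. T. (2009). A sliding blocks estimator for the extremal index. *Electron. J. Statist.* **3** 993–1020. Statements and equations are cited from the preprint arXiv:0812.4233.

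[14] Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25** 790–809.

[15] Utev, S. A. (1990). Central limit theorem for dependent random variables. In *Probability Theory and Mathematical Statistics, Vol. II (Vilnius, 1989)* 519–528. Mokslas, Vilnius.
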